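\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SF}{\mathbb{S}F}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title{Compactness for $\cH$--Holomorphic Maps\\ with Unbounded Periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The compactness theorems of von Bergmann and of Doicu and Fuchs for $\cH$--holomorphic maps assume an a priori bound on the harmonic 1--forms and a non--degeneracy condition on the closed characteristics. We prove a compactness theorem that assumes neither, for any closed manifold with a stable Hamiltonian structure. A limit consists of at most countably many maps whose harmonic forms may have poles, together with a measure that accounts for all remaining energy and is stationary for the linearized characteristic flow.

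If the flow is Anosov, then for every sequence the limit has finitely many components and no energy is lost. Non--degeneracy alone does not give this: on an irrational ellipsoid we construct a sequence, with fixed domain, asymptotics and homotopy class, all of whose energy goes into the measure.
\end{abstract}

\section{Introduction}

An embedded $J$--holomorphic curve of genus $g$ with trivial normal bundle in a 4--manifold has index $2-2g$. For $g\ge1$ this is too small for a leaf of a foliation. Hofer \cite{Hofer00} proposed to supply the missing dimensions by allowing a harmonic 1--form as an inhomogeneous term. The resulting $\cH$--holomorphic maps underlie the program of Abbas, Cieliebak and Hofer \cite{ACH} and the holomorphic open books of Abbas \cite{Abbas}. Their drawback is that the new parameter ranges over the non--compact space $H^1(\Sigma;\R)$. The compactness theorems in \cite{vB,DF} assume a bound on this parameter, and Doicu and Fuchs point out after their main theorem that one would like to do without it. That is the purpose of this paper.

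We use the setting of \cite{vB}. Let $Z$ be a closed manifold of dimension $2l+1$.

\begin{definition}
A {\em stable Hamiltonian structure} on $Z$ consists of a 1--form $\alpha$ and a closed 2--form $\omega$ with $\alpha\wedge\omega^l>0$ and $\ker\omega\subset\ker d\alpha$.
\end{definition}

The {\em characteristic vector field} $R$ is defined by $\iota_R\omega=0$ and $\alpha(R)=1$. Its flow $\phi_t$ preserves $\alpha$, $\omega$ and $F=\ker\alpha$. Let $\pi:TZ\to F$ be the projection along $R$. We fix an $\omega$--compatible complex structure $J$ on $F$ and give $Z$ the metric $\alpha\otimes\alpha+\omega(\pi\cdot,J\pi\cdot)$. The {\em contact case} is $\omega=d\alpha$. The {\em period spectrum} $\cP$ consists of $0$ and the periods of the closed characteristics. It is a closed set in which $0$ is isolated.

\begin{definition}
Let $\dot\Sigma$ be a closed connected Riemann surface $(\Sigma,j)$ with finitely many punctures. A map $v:\dot\Sigma\to Z$ is {\em $\cH$--holomorphic} if, with $\theta=v^*\alpha$,
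\begin{equation}\label{eq:H}
\pi\,dv\circ j=J\,\pi\,dv,\qquad d(\theta\circ j)=0,
\end{equation}
and $\theta\circ j$ has integral zero around each puncture.
\end{definition}

For such a map there are a unique harmonic 1--form $\eta$ on $\Sigma$ and a function $a$ on $\dot\Sigma$, unique up to a constant, with
\begin{equation}\label{eq:split}
\theta+da\circ j=\eta .
\end{equation}
The {\em flux} of a function $b$ on a Riemann surface is $\Fl(b)=\sup_f\int f(b)|db|^2\,dA$, where $f$ runs over the smooth probability densities on $\R$. The two energies of $v$ are
\[
E_\omega(v)=\int v^*\omega=\int|\pi\,dv|^2\,dA,\qquad E_\alpha(v)=\Fl(a),
\]
where norms of differentials are operator norms. We write $\mu(v)$ for the push--forward of $v^*\omega$ to $Z$. It is a measure of mass $E_\omega(v)$.

Where $\eta$ is large, $v$ runs along the characteristics at high speed, and no conformal metric of bounded area can control its gradient. We therefore add $|\eta|^2$ to the metric of the domain. In the new metric the gradient is bounded and limits exist everywhere, but the domain acquires huge flat regions over which energy can spread thinly. The main point is that on these regions the transverse derivative of $v$ approximately solves the linearized flow equation. This identifies the lost energy (Theorem \ref{thm:main}) and excludes it near hyperbolic sets (Theorem \ref{thm:finite}). In general the loss does occur (Theorem \ref{thm:loss}).

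\section{Main Results}

We first recall what is known. For $\eta=0$ and Morse--Bott closed characteristics, compactness is due to Bourgeois, Eliashberg, Hofer, Wysocki and Zehnder \cite{BEHWZ} and to Cieliebak and Mohnke \cite{CM}. A weaker statement for $\eta=0$ that allows degenerate orbits is in \cite{AFM}.

Von Bergmann \cite[Theorem 2.8]{vB} states that, in the Morse--Bott case, $\cH$--holomorphic maps with bounded energies and bounded periods subconverge to neck--nodal maps. In these limits each node is replaced by a {\em neck map} $x(Ss+Tt)$, with $x$ a flow line of $R$. His proof uses the period bound through two consequences \cite[Theorem 3.5]{vB}: $\eta$ is bounded in the cylindrical metric, and the twists $S$ of the necks are bounded.

Doicu and Fuchs \cite{DF,DF2} treat non--degenerate contact 3--manifolds and assume that $\|\eta\|_{L^2}$ is bounded. They obtain a limit building under a further bound on the twists. They also show that this further bound is not automatic, and dispute its derivation in \cite{vB}. Oh and Wang \cite{OW} study the equations \eqref{eq:H} under the name of contact instantons and find the asymptotic models $x(Qs+Tt)$ that appear below.

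To state our results we need metrics on the domains and two kinds of limit objects. Throughout, $S^1=\R/\Z$, $D$ is the open unit disc, and ``bounded'' means bounded independently of $n$.

\begin{definition}
A sequence of complete conformal metrics $h_n$ on punctured surfaces $\dot\Sigma_n$ is {\em cylindrical} if the following hold.
\begin{enumerate}[(C1)]
\item Every point is the center of an embedded holomorphic disc $D$ on which $h_n=e^{2\kappa}|dz|^2$, and each $C^k$--norm of $\kappa$ is bounded independently of the point.
\item There is a bounded number of disjoint cylinders $I\times S^1\subset\dot\Sigma_n$, with $I$ a compact interval or a closed half--line, on which $h_n=ds^2+dt^2$. Their complement, the {\em thick part}, is covered by a bounded number of unit balls.
\end{enumerate}
\end{definition}

Such metrics exist when the genus and the number of punctures are bounded. One adds up to three removable punctures and changes the hyperbolic metric conformally so that its cusps and collars become flat; see \cite[Section 4]{BEHWZ} for the thick--thin decomposition. The metrics used in \cite{vB} are of this kind.

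\begin{definition}
A {\em polar map} is a solution $v:\dot\Sigma\to Z$ of \eqref{eq:H} which satisfies \eqref{eq:split}, where now $\eta$ is the real part of a meromorphic 1--form on $\Sigma$ with poles at most at the punctures, and for which $E_\omega(v)$ and $\Fl(a)$ are finite.
\end{definition}

Let $p:\SF\to Z$ be the unit sphere bundle of $F$. A function $G:F\to\R$ is {\em 2--homogeneous} if $G(r\xi)=r^2G(\xi)$ for $r\ge0$.

\begin{definition}
A finite Borel measure $m$ on $\SF$ is {\em stationary} if
\[
\int G(d\phi_t\,\xi)\,dm(\xi)=\int G(\xi)\,dm(\xi)
\]
for all $t\in\R$ and all continuous 2--homogeneous $G$.
\end{definition}

This is a strong restriction. Taking $G=|\xi|^2$ shows that $\sum_{k\in\Z}|d\phi_k\xi|^2/(1+k^2)$ is $m$--integrable. So for $m$--almost every $\xi$ the vector $d\phi_t\xi$ grows at most linearly as $t\to\pm\infty$. In particular $p_*m$ gives no mass to any hyperbolic set. Here a compact invariant set $\Lambda$ is {\em hyperbolic} if $F|_\Lambda$ has a continuous invariant splitting into an exponentially contracted and an exponentially expanded subbundle. The flow is {\em Anosov} if $Z$ is hyperbolic.

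Given complete conformal metrics $g_n$ and points $z_n\in\dot\Sigma_n$, we say that $v_n$ {\em converges at $z_n$} to $v$ if $(\dot\Sigma_n,j_n,g_n,z_n)$ converges to the domain of $v$ in the pointed $C^\infty$ sense of Cheeger and Gromov, and $v_n$, $\eta_n$, $da_n$ converge in $C^\infty_{\rm loc}$ under the same identifications.

\begin{theorem}\label{thm:main}
Let $(Z,\alpha,\omega,J)$ be any stable Hamiltonian structure. Let $v_n:\dot\Sigma_n\to Z$ be $\cH$--holomorphic maps for which the genus, the number of punctures, $E_\omega$ and $E_\alpha$ are bounded. Fix cylindrical metrics $h_n^0$.

After passing to a subsequence and adding a bounded number of removable punctures, there are cylindrical metrics $h_n\ge c\,h_n^0$ with $c>0$, base points $z_n^k$ and polar maps $v^k$ indexed by a finite or countable set $K$, and a stationary measure $m$, such that the following hold for the metrics
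\[
g_n=\bigl(1+|\eta_n|_{h_n}^2\bigr)\,h_n .
\]
\begin{enumerate}[(a)]
\item The derivatives of $v_n$ of each order are uniformly bounded.
\item $v_n$ converges at $z_n^k$ to $v^k$, and $\dist(z_n^k,z_n^{k'})\to\infty$ for $k\ne k'$.
\item Call a sequence $z_n$, possibly defined only along a subsequence, {\em remote} if $\dist(z_n,z_n^k)\to\infty$ for every $k$. At a remote sequence, a subsequence of $v_n$ converges either to a map $x(s)$ on the flat plane, with $\eta=ds$, or to a map $x(Qs+Tt)$ on a flat cylinder $\R\times S^1$. Here $x$ is a flow line of $R$.
\item $\mu(v_n)$ converges weakly to $\sum_k\mu(v^k)+p_*m$. In particular
\[
\lim_{n\to\infty}E_\omega(v_n)=\sum_{k\in K}E_\omega(v^k)+m(\SF).
\]
\end{enumerate}
\end{theorem}

The next two theorems refer to the limit constructed in Section \ref{sec:proof}. Let $\Lambda$ be the closure of the union of the flow lines that occur in the planar limits in (c). We say that the closed characteristics are {\em Morse--Bott} if for every $T>0$ the set $\Fix(\phi_T)$ is a closed submanifold with tangent spaces $\ker(d\phi_T-\mathrm{Id})$.

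\begin{theorem}\label{thm:finite}
Suppose that the closed characteristics are Morse--Bott and that $\Lambda$ is hyperbolic or empty. Then $K$ is finite and $m=0$. There are $C,\delta>0$ such that for large $n$
\begin{equation}\label{eq:decay}
|\pi\,dv_n|_{g_n}\le Ce^{-\delta d_n},
\end{equation}
where $d_n$ is the distance to the set of base points. Remote sequences with cylindrical limit lie in a bounded number of flat cylinders $I_n\times S^1$ of $h_n$, the {\em necks}. After passing to a subsequence, each neck has a constant $T$ and a bounded sequence $Q_n$ with
\begin{equation}\label{eq:neck}
\bigl|dv_n-R\otimes(Q_n\,ds+T\,dt)\bigr|\le Ce^{-\delta\dist(s,\del I_n)} .
\end{equation}
If the flow is Anosov, the hypotheses hold for every sequence.
\end{theorem}

The last sentence covers, for example, unit cotangent bundles of negatively curved manifolds. The situation of the earlier theorems is the following special case. Its hypothesis is the first of the two bounds used in \cite{vB}. By the mean value inequality and (C1), it also follows from the $L^2$ bound of \cite{DF}.

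\begin{theorem}\label{thm:bounded}
Suppose that $\sup|\eta_n|_{h_n^0}$ is bounded. Then $\Lambda$ is empty, and:
\begin{enumerate}[(i)]
\item If the closed characteristics are Morse--Bott, Theorem \ref{thm:finite} applies, and $d_n$ is bounded outside the necks. If the twist $Q_n|I_n|$ of a finite neck is bounded, then along a subsequence its reparametrized middle part converges uniformly to a neck map joining the adjacent components.
\item In the contact case $m=0$, with no assumption on the closed characteristics.
\end{enumerate}
\end{theorem}

One might hope that $m=0$ for all sequences as soon as the closed characteristics are non--degenerate, perhaps after a better choice of parametrizations. This is false.

\begin{theorem}\label{thm:loss}
There are a non--degenerate contact form on $S^3$, a compatible $J$, and $\cH$--holomorphic maps $v_n$ from the once--punctured square torus $\dot\Sigma$ with the following properties. The $v_n$ have the same asymptotic orbit, the same relative homotopy class, the same $\omega$--energy $E>0$, and $E_\alpha(v_n)\le E$. Whenever $\psi_n:D\to\dot\Sigma$ are holomorphic embeddings such that $v_n\circ\psi_n$ has bounded gradient, $E_\omega(v_n\circ\psi_n)\to0$. Hence in Theorem \ref{thm:main} all $v^k$ have $\omega$--energy zero and $m(\SF)=E$.
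\end{theorem}

We do not decide whether energy is lost for a generic flow that is not Anosov. As in \cite{vB}, we work with maps into $Z$ and do not arrange the components into levels of the symplectization.

Several ideas come from elsewhere. The bubbling argument is Hofer's \cite{Hofer93}, and the treatment of long cylinders by an action functional is in the tradition of \cite{HWZ,CM}. The use of a defect measure follows Lin \cite{Lin}. Poles of higher order arise from rescaled abelian differentials as in \cite{BCGGM}. Invariant measures and invariant sets have been extracted from holomorphic curves by Prasad \cite{Prasad} and by Cristofaro-Gardiner and Prasad \cite{CGP}. Energy gaps near hyperbolic sets are known in Floer theory as crossing energy theorems \cite{GG,CGGM}. Quadratic Lyapunov functions for hyperbolic systems were used by Lewowicz \cite{Lew}.

\section{Unbounded Periods and Compactness}\label{sec:proof}

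This section proves Theorem \ref{thm:main}. We first construct metrics in which the gradient is bounded. We then prove two estimates for nearly trivial maps, one on long cylinders and one where $\theta$ is not small, and finally assemble the limit.

Let $E$ bound both energies. We pass to subsequences without changing notation, and $C,c,\delta$ denote positive constants independent of $n$ that may change from line to line. We may assume that either all $\eta_n$ vanish identically or none does. We put $u_n=\log|\eta_n|_{h_n}$, with $u_n=-\infty$ in the first case. The facts about $u_n$ and $g_n$ that we need are proved in Appendix \ref{app}. We also use three standard facts.

\begin{enumerate}[(F1)]
\item Locally $\theta\circ j=db$, and $(b,v)$ is holomorphic for the cylindrical almost complex structure on $\R\times Z$. So for solutions of \eqref{eq:H} a gradient bound gives interior bounds on all derivatives (see \cite{Wendl}).
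\item (Hofer's lemma, see \cite{Wendl}.) Let $f_n\ge0$ be continuous functions on complete metric spaces with $\sup f_n\to\infty$. Then there are points $z_n$ and numbers $\eps_n\to0$ with $\eps_nf_n(z_n)\to\infty$ and $f_n\le2f_n(z_n)$ on the $\eps_n$--ball about $z_n$.
\item The flux is conformally invariant, is unchanged by adding constants, and is lower semicontinuous under $C^1_{\rm loc}$ convergence. A harmonic function on $\C$ with bounded gradient is affine, so if its flux is finite it is constant.
\end{enumerate}

\begin{lemma}\label{lem:gradient}
After passing to a subsequence and adding a bounded number of punctures, there are cylindrical metrics $h_n\ge c\,h_n^0$ such that $|dv_n|_{g_n}$ is uniformly bounded. Unless $\eta_n\equiv0$, all zeros of $\eta_n$ are punctures.
\end{lemma}

\begin{proof}
We enlarge a cylindrical sequence $h_n$ by the following {\em insertion}. Fix a smooth positive function $\rho$ on $[0,\infty)$, constant near $0$, with $\rho(r)=r$ for $r\ge1$. Put $\rho_\delta(r)=\delta\rho(r/\delta)$ and $\rho_0(r)=r$. Fix a cutoff function $\beta$ with compact support in $D$ and $\beta=1$ on $|z|\le\frac12$. Given points $z_n$ and numbers $\delta_n\in[0,\frac14]$, use the (C1) chart at $z_n$ to define
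\[
h_n'=(1-\beta)h_n+\beta\,\frac{|dz|^2}{(2\pi\rho_{\delta_n}(|z|))^2}.
\]
If $\delta_n=0$, the point $z_n$ becomes a puncture. Then $h_n'\ge c\,h_n$, and $h_n'$ is cylindrical. Indeed, the annulus $\delta_n\le|z|\le\frac12$ is a new flat cylinder, and the cap $|z|\le\delta_n$ and the circles of the old cylinders that meet the chart go into the thick part.

Starting from $h_n^0$, we insert with $\delta_n=0$ at each zero of $\eta_n$ in turn, unless $\eta_n\equiv0$. The number of zeros is bounded in terms of the genus. From now on Lemma \ref{lem:u} applies.

Next, there are $r,\hbar>0$, depending only on $E$ and the target, with the following property. If $v:\C\to Z$ solves \eqref{eq:H} with $\theta=-da\circ j$, $\Fl(a)\le E$, $|dv|\le2$ and $|dv(0)|=1$, then $v$ has $\omega$--energy greater than $\hbar$ on $|z|<r$. Otherwise (F1) would give such a map with $\pi\,dv=0$. Then $d\theta=0$, so $a$ is harmonic with bounded gradient and $|da(0)|=1$, contrary to (F3).

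Suppose now that $\sup|dv_n|_{g_n}\to\infty$ along a subsequence, and choose $z_n$ by (F2). In the $h_n$--chart at $z_n$ let $1/\delta_n$ be the Euclidean norm of $dv_n(0)$. Discs of Euclidean radius $O(\delta_n)$ have $g_n$--radius $O(1/|dv_n(z_n)|_{g_n})\to0$. Since $|\eta_n|_{g_n}\le1$, the rescaled forms $\eta_n$ tend to zero. So a subsequence of $v_n(\delta_nz)$ converges to a map as in the previous paragraph, and $D_n=\{|z|<r\delta_n\}$ carries energy at least $\hbar$ for large $n$.

Insert at $z_n$ with this $\delta_n$. Then $|dv_n|_{h_n'}$ is bounded on $D_n$. It stays bounded there under later insertions, and so does $|dv_n|_{g_n}$. If the gradient is still unbounded, repeat the step. The new disc has area tending to zero in the current metric $g_n$, so its intersection with the earlier discs has energy tending to zero. After $i$ steps the discs together carry energy at least $i\hbar-o(1)$. Hence there are at most $E/\hbar$ steps.
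\end{proof}

\subsection{Long Cylinders}

The following lemma makes no reference to the twist of a cylinder. This is why we need no bound on it.

\begin{lemma}\label{lem:action}
Let $T\in\R$. Suppose that $T=0$ or that the closed characteristics are Morse--Bott. Then there are $\eps,C>0$ and a function $A$ on the set $\cU_T$ of loops $\gamma:S^1\to Z$ with $\sup|\gamma'-TR|<\eps$ such that
\begin{equation}\label{eq:iso}
|A(\gamma)|+\Bigl|\int_{S^1}\gamma^*\alpha-T\Bigr|^2\le C\int_{S^1}|\pi\gamma'|^2dt,
\end{equation}
and $\frac{d}{ds}A(\gamma_s)=\int_{S^1}\omega(\del_s\gamma_s,\del_t\gamma_s)\,dt$ for smooth families in $\cU_T$.
\end{lemma}

\begin{proof}
If $\Fix(\phi_T)$ is empty, so is $\cU_T$ for small $\eps$. Otherwise consider loops $x(t)=\phi_{\sigma(t)}(z')$ with $z'\in\Fix(\phi_T)$, $\sigma(0)=0$ and $\sigma(1)=T$, where $z'$ is close to $\gamma(0)$ and $\sigma(t)$ is close to $Tt$. Define $A(\gamma)$ as the integral of $\omega$ over the short geodesic cylinder from such an $x$ to $\gamma$. Two choices of $x$ are joined by a short path of loops of the same form, and $\omega$ vanishes on the cylinder that this path sweeps out. So by Stokes' theorem $A$ is well defined and has the stated derivative.

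To prove \eqref{eq:iso} we choose $x$ well. Put $y=\|\pi\gamma'\|_{L^2}$, $q=\alpha(\gamma')$ and $\tau(t)=\int_0^tq$. The path $\phi_{-\tau(t)}\gamma(t)$ has length at most $Cy$. Hence $\dist(\gamma(t),\phi_{\tau(t)}\gamma(0))\le Cy$ for $t\in[0,1]$.

The map $(\tau,z)\mapsto\exp_z^{-1}\phi_\tau(z)$ vanishes on $\{T\}\times\Fix(\phi_T)$, and there its derivative is $(\dot\tau,\xi)\mapsto\dot\tau R+d\phi_T\xi-\xi$. Since $\alpha(d\phi_T\xi-\xi)=0$, the kernel of the derivative is exactly the tangent space of this submanifold. For small $\eps$ the point $(\tau(1),\gamma(0))$ is close to the submanifold. So there is $z'\in\Fix(\phi_T)$ with
\[
|\tau(1)-T|+\dist(\gamma(0),z')\le C\dist(\phi_{\tau(1)}\gamma(0),\gamma(0))\le Cy .
\]
Take $\sigma(t)=\tau(t)-t(\tau(1)-T)$. Then $\dist(x(t),\gamma(t))\le Cy$, $x'=qR+O(y)$ and $\gamma'=qR+\pi\gamma'$. The geodesic cylinder $\Gamma(r,t)$ therefore satisfies $|\del_r\Gamma|\le Cy$ and $\del_t\Gamma=qR+O(y+|\pi\gamma'|)$. As $\iota_R\omega=0$, we get $|A(\gamma)|\le Cy^2$.
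\end{proof}

For a solution $v$ of \eqref{eq:H} on a cylinder we write
\[
\tau(s)=\int_{\{s\}\times S^1}\theta,\qquad e(s)=\int_{S^1}|\pi\,\del_tv|^2dt,\qquad A(s)=A(v(s,\cdot)).
\]
Wherever $v(s,\cdot)\in\cU_T$, the lemma gives
\begin{equation}\label{eq:ode}
A'=e,\qquad |A|+|\tau-T|^2\le Ce .
\end{equation}

\subsection{The Transverse Derivative}

Let $v$ solve \eqref{eq:H} on a surface with a conformal metric. Where $\theta\neq0$, let $e_1$ be the unit vector field dual to $\theta/|\theta|$ and let $e_2=je_1$. Then $\theta(e_2)=0$, so
\[
Y=dv(e_2)
\]
is a section of $v^*F$, with $|Y|=|\pi\,dv|$. For a 2--homogeneous function $G$ that is smooth away from the zero section, put $\cL G(\xi)=\frac{d}{dt}\big|_{t=0}G(d\phi_t\xi)$.

\begin{lemma}\label{lem:transport}
For every such $G$ and every $c\in(0,1)$ there is a constant $C$ with the following property. Let $\eps\le1$, and let $\chi$ be a compactly supported Lipschitz function with $0\le\chi\le1$ and $|d\chi|\le\eps$. If
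\[
c\le|\theta|\le1/c,\qquad|\pi\,dv|+|\nabla\theta|\le\eps
\]
on $\supp\chi$, then
\[
\Bigl|\int\chi^2\,\cL G(Y)\,dA\Bigr|\le C\sqrt\eps\int_{\supp\chi}|Y|^2\,dA .
\]
\end{lemma}

\begin{proof}
Take any connection $\nabla'$ on $F$ that preserves $\omega$, and set
\[
\nabla_V\xi=\nabla'_{\pi V}\xi+\alpha(V)[R,\xi].
\]
This connection preserves $\omega$, and its parallel transport along characteristics is $d\phi_t$. The tensor $\mathcal T(V,W)=\nabla_V\pi W-\nabla_W\pi V-\pi[V,W]$ satisfies $\mathcal T(R,\cdot)=0$. Below we use the pull--back connection and write $\nabla_i=\nabla_{e_i}$.

Put $X=\pi\,dv(e_1)=-JY$, so that $dv(e_1)=|\theta|R+X$. The frame $e_1,e_2$ has covariant derivative $O(\eps)$. Hence
\[
\nabla_1Y-\nabla_2X=\pi\,dv([e_1,e_2])+\mathcal T(X,Y)=O(\eps|Y|).
\]
Since $dv(e_2)=Y$, we have $\nabla_2X=-J\nabla_2Y+O(|Y|^2)$. Therefore
\begin{equation}\label{eq:CR}
\nabla_1Y+J\nabla_2Y=O(\eps|Y|).
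\end{equation}
Write $|\nabla Y|^2=|\nabla_1Y|^2+|\nabla_2Y|^2$. The left side of \eqref{eq:CR} has squared norm $|\nabla Y|^2-2\omega(\nabla_1Y,\nabla_2Y)$. The 1--form $\sigma=\omega(Y,\nabla Y)$ satisfies
\[
d\sigma(e_1,e_2)=2\omega(\nabla_1Y,\nabla_2Y)+\omega\bigl(Y,\mathcal R(dv(e_1),Y)Y\bigr),
\]
where $\mathcal R$ is the curvature of $\nabla$. The last term is $O(|Y|^3)$. Thus
\[
|\nabla Y|^2dA=d\sigma+O(\eps|Y|^2)\,dA .
\]
Multiply by $\chi^2$, integrate by parts, and use $|\sigma|\le|Y||\nabla Y|$ to absorb the term containing $d\chi$. This gives
\begin{equation}\label{eq:bochner}
\int\chi^2|\nabla Y|^2dA\le C\eps\int_{\supp\chi}|Y|^2dA .
\end{equation}

The function $G$ is $C^1$ on $F$, and $\cL G$ is its derivative along the horizontal lift of $R$. For the vector field $V=e_1/|\theta|$ the chain rule gives
\[
V(G(Y))=\cL G(Y)+O(|Y|^3+|Y||\nabla Y|).
\]
Since $\operatorname{div}(\chi^2V)=O(\eps)$, the integral of $\chi^2V(G(Y))$ is at most $C\eps\int_{\supp\chi}|Y|^2dA$ in absolute value. The lemma now follows from \eqref{eq:bochner} and the Cauchy--Schwarz inequality.
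\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Take $h_n$ from Lemma \ref{lem:gradient}. Distances and norms refer to $g_n$ unless stated otherwise. By Lemma \ref{lem:u} and (F1), all derivatives of $v_n$, $\eta_n$ and $da_n$ are bounded. This is (a). It also shows that at any sequence of points a subsequence of $v_n$ converges, and by Lemma \ref{lem:u} and (F3) the limit is a polar map. Let the {\em anchors} and {\em slow cylinders} be as in Lemma \ref{lem:anchors}.

\medskip\noindent{\em Step 1: the base points.}
We may assume that any two anchors have bounded or diverging distance. Choose one anchor from each class of anchors at bounded distance, and call these $z_n^1,\dots,z_n^{k_0}$.

Suppose $z_n^1,\dots,z_n^k$ are chosen. Let $\eps_k$ be the supremum of $\limsup|\pi\,dv_n(z_n)|$ over all sequences $z_n$, defined along any subsequence, whose distance from these $k$ points diverges. If $\eps_k=0$ we stop. Otherwise we pass to a subsequence and choose such a sequence $z_n^{k+1}$ with $|\pi\,dv_n(z_n^{k+1})|\ge\eps_k/2$. At each stage we also arrange that $v_n$ converges at the new base point and that $u_n$ is bounded above there or tends to $+\infty$.

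The function $|\pi\,dv_n|$ is uniformly Lipschitz, so the unit ball about $z_n^{k+1}$ carries energy at least $c\,\eps_k^4$. Hence $\sum\eps_k^4<\infty$. A diagonal subsequence satisfies (b), and $|\pi\,dv_n(z_n)|\to0$ for every remote sequence.

\medskip\noindent{\em Step 2: limits at remote sequences.}
Points at bounded distance from a remote sequence are remote. So a limit at a remote sequence $z_n$ has $dv=R\otimes\theta$, and $\theta$ is harmonic.

If the $z_n$ lie outside the slow cylinders, then $u_n(z_n)\to\infty$ by Lemma \ref{lem:anchors}. The limit domain is then the plane with $\eta=ds$. The function $a$ is harmonic with bounded gradient and finite flux, hence constant. So $\theta=ds$ and $v=x(s)$.

If the $z_n$ lie in a slow cylinder, their distance from its boundary diverges, and the limit domain is $\R\times S^1$. Bounded harmonic 1--forms on it have constant coefficients. Applied to $\eta$ and $\theta$, this shows that the limit metric is a constant multiple of $ds^2+dt^2$ and that $v=x(Qs+Tt)$ with $|T|\in\cP$. This proves (c).

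We record that along every remote sequence
\begin{equation}\label{eq:remote}
\begin{aligned}
&|\pi\,dv_n|+|\nabla\theta_n|\to0,\\
&|\theta_n|\to1\ \text{ and }\ \dist(v_n,\Lambda)\to0&&\text{outside the slow cylinders},\\
&\sup_t|\del_tv_n-\tau_n(s)R|\to0\ \text{ and }\ \dist(|\tau_n(s)|,\cP)\to0&&\text{in the slow cylinders}.
\end{aligned}
\end{equation}

\noindent{\em Step 3: cutting off the components.}
We claim that there are compactly supported Lipschitz functions $\chi_n:\dot\Sigma_n\to[0,1]$ such that:
\begin{enumerate}[(1)]
\item $\sup|d\chi_n|\to0$, and every sequence $z_n\in\supp\chi_n$ is remote;
\item on each slow cylinder $\chi_n$ depends only on $s$;
\item the push--forward of $(1-\chi_n^2)\,v_n^*\omega$ converges weakly to $\sum_k\mu(v^k)$.
\end{enumerate}
For an integer $r$, take the piecewise linear function of the distance to $\{z_n^k:k\le r\}$ that is $0$ up to distance $r$ and $1$ beyond $2r$. For fixed $r$ the measures in (3) converge as $n\to\infty$. Their limit lies between $\sum_{k\le r}\mu(v^k|_{B_r})$ and $\sum_k\mu(v^k)$, where $B_r$ is the ball about the base point. Letting $r=r_n\to\infty$ slowly gives (1) and (3).

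To get compact support, multiply by a cutoff function with gradient at most $1/n$ that equals $1$ outside a set of energy at most $1/n$. Finally, on the slow cylinders, replace the function by its averages over the circles. These circles have bounded length, and the function vanishes near the boundary circles. So averaging changes it by $o(1)$ and preserves (1) and (3).

\medskip\noindent{\em Step 4: the measure.}
By (1), the statements \eqref{eq:remote} hold uniformly on $\supp\chi_n$. Since $0$ is isolated in $\cP$, for large $n$ we have $\chi_n=\chi_{n,0}+\chi_{n,1}$, where the summands have disjoint supports and the following properties. The support of $\chi_{n,0}$ consists of circles in slow cylinders that are mapped to loops in $\cU_0$. On the support of $\chi_{n,1}$ we have $c\le|\theta_n|\le1/c$.

On each slow cylinder, \eqref{eq:ode} with $T=0$ gives
\[
\int\chi_{n,0}^2\,e\,ds=-2\int\chi_{n,0}\,\chi_{n,0}'\,A\,ds\le CE\sup|d\chi_n|\to0 .
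\]
Define measures $m_n$ on $\SF$ by
\[
\int G\,dm_n=\int\chi_{n,1}^2\,G(Y_n)\,dA\qquad\text{for continuous 2--homogeneous }G.
\]
They have mass at most $E$, and $p_*m_n$ is the push--forward of $\chi_{n,1}^2v_n^*\omega$. A subsequence converges weakly to a measure $m$. Together with (3) this gives (d).

By Lemma \ref{lem:transport} and \eqref{eq:remote}, $\int\cL G\,dm=0$ for every 2--homogeneous $G$ that is smooth away from the zero section. Applying this to $G\circ d\phi_t$ shows that $\int G\circ d\phi_t\,dm$ does not depend on $t$. By approximation the same holds for continuous $G$. So $m$ is stationary.\qed

\section{Limits without Loss of Energy}

We keep the notation of Section \ref{sec:proof}.

\begin{proof}[Proof of Theorem \ref{thm:finite}]
If the flow is Anosov, its closed characteristics are non--degenerate and every compact invariant set is hyperbolic. This gives the last sentence of the theorem. We prove the rest in four steps.

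\medskip\noindent{\em Step 1: two inequalities.}
By hyperbolicity there is $t_0$ with $|d\phi_{t_0}\xi|^2+|d\phi_{-t_0}\xi|^2\ge4|\xi|^2$ on $F|_\Lambda$. The function
\[
G(\xi)=\int_0^{t_0}\bigl(|d\phi_t\xi|^2-|d\phi_{-t}\xi|^2\bigr)\,dt
\]
has $\cL G(\xi)=|d\phi_{t_0}\xi|^2+|d\phi_{-t_0}\xi|^2-2|\xi|^2$. This is at least $|\xi|^2$ over a neighborhood $U$ of $\Lambda$. By Lemma \ref{lem:transport} there is $\eps>0$ such that
\begin{equation}\label{eq:half}
\int\chi^2\,v^*\omega\le\frac12\int_{\supp\chi}v^*\omega
\end{equation}
for all $\chi$ as in that lemma, provided that on $\supp\chi$
\begin{equation}\label{eq:good}
v\in U,\qquad\tfrac12\le|\theta|\le2,\qquad|\pi\,dv|+|\nabla\theta|\le\eps .
\end{equation}

The second inequality is \eqref{eq:ode}. Applying \eqref{eq:iso} to closed characteristics shows that $\cP$ is discrete. The numbers $\tau_n(s)$ are bounded on slow cylinders, so only finitely many $T$ matter, and we may take the sets $\cU_T$ to be disjoint. A connected family of loops in their union then lies in a single $\cU_T$.

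\medskip\noindent{\em Step 2: $K$ is finite.}
Suppose not. For $k>k_0$ the distance of $z_n^k$ from the anchors diverges. So by Lemmas \ref{lem:u} and \ref{lem:anchors} the domain of $v^k$ is a plane, or a cylinder $\R\times S^1$ arising from a slow cylinder. By construction $E_\omega(v^k)>0$.

Let $w_k$ be any points in the domains of the $v^k$. Approximate $w_k$ by a point of $\dot\Sigma_{n_k}$ at distance at least $k$ from $z_{n_k}^1,\dots,z_{n_k}^{k-1}$, with $n_k$ large. These points form a remote sequence. Hence the statements \eqref{eq:remote} hold uniformly on the whole domain of $v^k$ as $k\to\infty$.

So for large $k$ a planar $v^k$ satisfies \eqref{eq:good} everywhere. Letting $\chi\to1$ in \eqref{eq:half} gives $E_\omega(v^k)=0$. For a cylindrical $v^k$ with $k$ large, \eqref{eq:ode} holds on all of $\R$. Then $A$ is bounded and $A'\ge c|A|$, which forces $A=0$ and $E_\omega(v^k)=0$. Both cases are contradictions.

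\medskip\noindent{\em Step 3: the necks.}
Cut the slow cylinders along the circles through the base points that they contain. After passing to a subsequence, each piece has bounded length, or else diverging or infinite length. The pieces $I_n\times S^1$ of the second kind are the necks. On a neck put $\varrho(s)=\dist(s,\del I_n)$.

Sequences in a neck with $\varrho\to\infty$ are remote. So there is $r$ such that, for large $n$, all circles with $\varrho\ge r$ are mapped into one $\cU_T$, and we may assume that $T$ is independent of $n$. On this part $A$ is bounded and $A'\ge c|A|$. Where $A$ is positive it grows exponentially to the right, and where it is negative $|A|$ grows exponentially to the left. Hence $|A|\le Ce^{-\delta\varrho}$, and the same bound holds for $\int_{s-1}^{s+1}e$. Since $|\pi\,dv_n|$ is uniformly Lipschitz, we may decrease $\delta$ to get
\[
|\pi\,dv_n|+|\tau_n-T|\le Ce^{-\delta\varrho}.
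\]
By (a), this remains true for $\varrho\le r$.

Write $\theta_n=q_1\,ds+q_2\,dt$ and $f=q_1-iq_2$. By \eqref{eq:H},
\[
\del_sf+i\del_tf=-i\,d\alpha(\del_sv_n,\del_tv_n)=O(e^{-\delta\varrho}).
\]
The mean of $q_1$ over the circles is a constant $Q_n$, and the mean of $q_2$ is $\tau_n$. On functions of mean zero, the self--adjoint operator $-i\del_t$ has no spectrum in $(-2\pi,2\pi)$. Integrate the positive spectral part of $f$ from the right end and the negative part from the left end, using the boundedness of $f$ at an infinite end. For $\delta<2\pi$ this bounds the $L^2(S^1)$--norm of $f-(Q_n-i\tau_n)$ by $Ce^{-\delta\varrho}$. As $f$ is uniformly Lipschitz, \eqref{eq:neck} follows after decreasing $\delta$ again.

\medskip\noindent{\em Step 4: decay.}
Let $V_n(r)$ be the set of points outside the slow cylinders with $d_n\ge r$. By \eqref{eq:remote} there is $r_0$ such that, for large $n$, the conditions \eqref{eq:good} hold on $V_n(r_0)$ and $d_n<r_0$ on the boundaries of the slow cylinders. For $r\ge r_0$ apply \eqref{eq:half} to the function $\chi$ that equals $\min\{1,\eps(d_n-r)\}$ on $V_n(r)$ and $0$ elsewhere. It shows that $V_n(r+1/\eps)$ carries at most half the energy of $V_n(r)$.

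On the necks $d_n\le C(1+\varrho)$, and on the other pieces of slow cylinders $d_n$ is bounded. Together with Step 3, this shows that $\{d_n\ge r\}$ carries energy at most $Ce^{-\delta r}$. Since $d_n\to\infty$ on $\supp\chi_n$, we get $m=0$. The Lipschitz bound on $|\pi\,dv_n|$ gives \eqref{eq:decay}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bounded}]
Since $h_n\ge c\,h_n^0$, the functions $u_n$ are uniformly bounded above. By Lemma \ref{lem:anchors}, all points outside the slow cylinders are at bounded distance from the anchors. In particular $\Lambda$ is empty.

(i) Only the statement about neck maps remains. Let $I_n=[-L_n/2,L_n/2]$ and suppose $Q_nL_n\to S$. Choose $r_n\to\infty$ with $r_n/L_n\to0$. By \eqref{eq:neck}, a subsequence of the loops $v_n(0,t)$ converges to $x(Tt)$ for a flow line $x$. The times $Q_ns$ are bounded, so \eqref{eq:neck} also shows that the paths
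\[
s\mapsto\phi_{-Q_ns}\,v_n(s,t),\qquad|s|\le L_n/2-r_n,
\]
have length $o(1)$. Thus $v_n((L_n-2r_n)s,t)\to x(Ss+Tt)$ uniformly for $|s|\le\frac12$.

The segments $t=\text{const}$, $r\le\varrho\le r_n$, have images of length at most $|Q_n|r_n+Ce^{-\delta r}=o(1)+Ce^{-\delta r}$. Hence the boundary loops of this neck map are the asymptotic limits of the adjacent components.

(ii) The support of $\chi_n$ lies in the slow cylinders. On each of them $\tau_n'=e\ge0$, because $\omega=d\alpha$. The period spectrum of a closed contact manifold has Lebesgue measure zero \cite[Lemma 2.2]{Irie}. By \eqref{eq:remote}, the values of $\tau_n$ on $\supp\chi_n$ lie in an $o(1)$--neighborhood of the compact null set $(\cP\cup-\cP)\cap[-C,C]$. Since $\tau_n$ is monotone, the energy of $\supp\chi_n$ in each slow cylinder is at most the measure of this neighborhood. This tends to zero, so $m=0$.
\end{proof}

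\section{Loss of Energy}

In this section we prove Theorem \ref{thm:loss}. Fix an irrational number $w>0$. On $S^3\subset\C^2$ let
\[
\alpha=\frac{\operatorname{Im}(\bar\zeta_1\,d\zeta_1+\bar\zeta_2\,d\zeta_2)}{|\zeta_1|^2+w|\zeta_2|^2},\qquad\omega=d\alpha,
\]
and let $J$ be multiplication by $i$ on the complex tangent lines $F$. The flow is $\phi_t(\zeta)=(e^{it}\zeta_1,e^{iwt}\zeta_2)$, and it preserves $J$. There are exactly two simple closed characteristics, and all their covers are non--degenerate. The map
\[
\Phi:\R\times S^3\to\C^2\setminus\{0\},\qquad\Phi(b,\zeta)=(e^b\zeta_1,e^{wb}\zeta_2),
\]
is a biholomorphism for the cylindrical almost complex structure.

Let $\dot\Sigma$ be $\C/(\Z+i\Z)$ punctured at $0$, with coordinate $z=s+it$. For $|\nu|=1$ define
\[
f_\nu(z)=\sum_{k\in\Z}\frac{\nu^k}{\sinh^2(\pi(z-k))}.
\]
This function depends smoothly on $\nu$, has double poles at the lattice points, and satisfies $f_\nu(z+1)=\nu f_\nu(z)$ and $f_\nu(z+i)=f_\nu(z)$. Put $(b_\nu,y_\nu)=\Phi^{-1}(1,f_\nu)$. Then $y_\nu$ solves \eqref{eq:H} with $y_\nu^*\alpha=-db_\nu\circ j$. Translation by $1$ multiplies the second coordinate of $y_\nu$ by $\nu$, so $b_\nu$ and $y_\nu^*\alpha$ descend to $\dot\Sigma$. With $\nu_n=e^{-2\pi inw}$ set
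\[
v_n(z)=\phi_{2\pi ns}\bigl(y_{\nu_n}(z)\bigr).
\]
The choice of $\nu_n$ makes $v_n$ doubly periodic. Since the flow preserves $J$, $\alpha$ and $\omega$, the map $v_n:\dot\Sigma\to S^3$ is $\cH$--holomorphic, with
\[
\eta_n=2\pi n\,ds,\qquad a_n=b_{\nu_n},\qquad v_n^*\omega=y_{\nu_n}^*\omega .
\]

Near the puncture $f_\nu\sim(\pi z)^{-2}$. So all $v_n$ have the same asymptotic loop, the double cover of the orbit $\zeta_1=0$, with period $E=4\pi/w$. They are homotopic relative to this loop because $S^3$ is 2--connected. Stokes' theorem gives $E_\omega(v_n)=E$. If $f$ is a probability density with distribution function $\hat f$, then
\[
f(b_\nu)|db_\nu|^2dA=d\bigl(\hat f(b_\nu)\,y_\nu^*\alpha\bigr)-\hat f(b_\nu)\,y_\nu^*\omega,
\]
so $E_\alpha(v_n)\le E$.

The energy of $y_\nu$ on $0<|z|<r$ is continuous in $\nu$ and decreases to $0$ with $r$. By Dini's theorem it is at most some $\eps(r)$, independent of $\nu$, with $\eps(r)\to0$. Outside this disc we have, in the Euclidean metric,
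\[
|\pi\,dv_n|\le C(r),\qquad|dv_n|\ge|\theta_n|\ge2\pi n-C(r).
\]
So the conformally invariant ratio $|\pi\,dv_n|/|dv_n|$ tends to zero uniformly there.

Now let $\psi_n$ be as in the theorem. The part of $D$ that $\psi_n$ maps outside the disc carries energy $o(1)$, and the rest carries at most $\eps(r)$. Hence $E_\omega(v_n\circ\psi_n)\to0$. The (C1) charts of $g_n$ are embeddings of this kind, so every $v^k$ has energy zero. By Theorem \ref{thm:main}(d), $m(\SF)=E$.\qed

\appendix
\section{Harmonic 1--Forms}\label{app}

Let $h_n$ be cylindrical metrics on $\dot\Sigma_n$, and let $\eta_n$ be harmonic 1--forms on $\Sigma_n$ whose zeros are all punctures. Put $u_n=\log|\eta_n|_{h_n}$ and $g_n=(1+e^{2u_n})h_n$, and let $\Omega_n$ be the holomorphic 1--form with real part $\eta_n$. We also allow $\eta_n\equiv0$. Then $g_n=h_n$, the statement on the derivatives of $u_n$ below is void, and all cylinders are declared slow.

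\begin{lemma}\label{lem:u}
The derivatives of $u_n$ of each positive order are bounded with respect to $h_n$. The metrics $g_n$ are complete and satisfy (C1). Let $z_n\in\dot\Sigma_n$.
\begin{enumerate}[(i)]
\item If $u_n(z_n)\to\infty$, then $(\dot\Sigma_n,g_n,z_n,\eta_n)$ converges to $(\C,|dz|^2,0,ds)$.
\item If $u_n(z_n)$ is bounded above, then $g_n$ and $h_n$ are uniformly equivalent on $h_n$--balls of fixed radius about $z_n$. A subsequence of $(\dot\Sigma_n,g_n,z_n,\eta_n)$ converges to a closed Riemann surface with finitely many punctures, carrying the real part of a meromorphic 1--form.
\end{enumerate}
\end{lemma}

\begin{proof}
The metric $e^{2u_n}h_n=|\Omega_n|^2$ is flat. So $\Delta u_n=K_n$, where $K_n$ is the curvature of $h_n$. By (C1) and (C2), $K_n$ has bounded derivatives and $\int|K_n|\,dA\le C$. Since $\Omega_n$ is holomorphic across the punctures, $u_n$ decreases to $-\infty$ far out on each end. For a probability density $f$ with distribution function $\hat f$, the boundary terms in Green's formula therefore have the right sign to give
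\[
\int f(u_n)|du_n|^2dA\le-\int\hat f(u_n)K_n\,dA\le C .
\]
Thus $u_n$ has bounded flux. If $|du_n|$ were unbounded, (F2) and rescaling would produce a non--constant harmonic function on $\C$ with bounded gradient and finite flux, contrary to (F3). The higher derivatives are bounded because $\Delta u_n=K_n$.

In the $h_n$--chart at a point $z_n$ we thus have $g_n=\lambda_n^2e^{2\kappa}|dz|^2$, where $\lambda_n^2=1+e^{2u_n(z_n)}\ge1$ and $\kappa$ is bounded in every $C^k$. Restricting to $|z|<1/\lambda_n$ and rescaling gives (C1) for $g_n$. Completeness follows from $g_n\ge h_n$.

In case (i) write $\Omega_n=f_n\,dz$ in this chart. Then $f_n'/f_n$ is bounded and $|f_n(0)|\to\infty$. In the coordinate $\zeta=f_n(0)z$ we get $\Omega_n\to d\zeta$ and $g_n=(1+e^{-2u_n})|\Omega_n|^2\to|d\zeta|^2$, locally uniformly with all derivatives on $\C$.

In case (ii) we have $|\eta_n|_{h_n}\le Ce^{Cr}$ on the $h_n$--ball of radius $r$ about $z_n$. This gives the equivalence of the metrics. By (C1) and (C2), a subsequence of $(\dot\Sigma_n,h_n,z_n)$ converges to a complete surface that is the union of a compact set and finitely many half--infinite flat cylinders. This is a punctured closed Riemann surface. A subsequence of $\Omega_n$ converges to a holomorphic form with at most exponential growth on the ends, that is, to a meromorphic form. The metrics $g_n$ then converge to a complete metric on the same surface.
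\end{proof}

\begin{lemma}\label{lem:anchors}
After passing to a subsequence there are finitely many sequences of points, the {\em anchors}, and finitely many sequences of disjoint flat cylinders of $h_n$, the {\em slow cylinders}, with the following properties.
\begin{enumerate}[(i)]
\item $u_n\le C$ at the anchors and on the slow cylinders. Each boundary circle of a slow cylinder contains an anchor, and each puncture is an end of a slow cylinder.
\item If points $z_n$, defined along any subsequence, lie outside the slow cylinders and $u_n(z_n)$ is bounded above, then their $g_n$--distance from the anchors is bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that the numbers of cylinders and balls in (C2) are constant. On each cylinder $\Omega_n=f_n\,d(s+it)$, where $f_n$ is holomorphic and has no zeros. So the mean of $u_n=\log|f_n|$ over $\{s\}\times S^1$ is an affine function $\ell_n(s)$ with slope in $2\pi\Z$. By Lemma \ref{lem:u} the slope and $u_n-\ell_n$ are bounded, and we may assume that the slope is independent of $n$.

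If the slope is non--zero, cut the cylinder at the zero of $\ell_n$, if there is one. Along a subsequence each piece is then of one of three types:
\begin{enumerate}[(1)]
\item $\ell_n\le0$, or $\ell_n$ is a constant that is bounded above;
\item $\ell_n$ is a constant that tends to $+\infty$;
\item $\ell_n\ge0$ and its slope is non--zero.
\end{enumerate}
The pieces of type (1) are the slow cylinders. They include the ends at the punctures, where $u_n\to-\infty$.

Choose a point on each boundary circle of each piece, and take also the centers of the balls covering the thick part. We may assume that at each of these points $u_n$ is bounded above or tends to $+\infty$. Those of the first kind are the anchors. Then (i) holds.

For large $n$, points $z_n$ as in (ii) lie in the thick part or in a piece of type (3). In the latter case they are at bounded $h_n$--distance from the boundary circle on which $\ell_n$ is smallest. In both cases they are at bounded $h_n$--distance from one of the chosen points. This point is an anchor because $du_n$ is bounded, and the $g_n$--distance to it is bounded by Lemma \ref{lem:u}(ii).
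\end{proof}

\end{document}
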